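\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main theorem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\KK{\mathbb{K}}
\def\PP{\mathbb{P}}
\def\Sc{\mathcal{S}}
\def\Bc{\mathcal{B}}
\def\Oc{\mathcal{O}}
\def\Mc{\mathcal{M}}
\def\Ot{\widetilde{O}}
\def\Tr{\operatorname{Tr}}
\def\Res{\operatorname{Res}}
\def\eps{\varepsilon}

\title{Implicitizing rational hypersurfaces in quasi-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a probabilistic algorithm for implicitizing a rational hypersurface
of $\PP^n$ in characteristic zero, with no hypothesis on the base locus and no
extraneous factor. For fixed $n$ it uses $\delta^n(\log\delta)^{O(1)}$ field
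operations, where $\delta$ is the larger of the parametric and implicit
degrees. When the implicit degree is the larger one, this is the number of
coefficients of the answer, up to logarithmic factors. For surfaces this bound
is proved for birational parameterizations, and in every other dimension for
all parameterizations. The main step is a reconstruction of the minimal
polynomial of an algebraic power series, which takes quasi-linear time for
series in at least three variables.
\end{abstract}

\section{Introduction}

Let $\phi=(f_0:\cdots:f_n):\PP^{n-1}\dashrightarrow\PP^n$ be a rational map,
given by forms of degree $d$, whose closed image $\Sc$ is a hypersurface. To
implicitize $\phi$ is to compute the irreducible form $H$ that defines $\Sc$.
Its degree $D$ is at most $d^{n-1}$, and it has $\binom{D+n}{n}$ coefficients.
Two things are asked of an implicitization algorithm: it should accept any
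base locus, and it should be fast. We fix $n$, we write $\Ot$ for estimates up
to logarithmic factors, and we let $2<\omega\leq 3$ be a feasible exponent for
matrix multiplication.

Three families of methods have a cost that is easy to estimate. The first
solves the linear system $H(f_0,\ldots,f_n)=0$ for the coefficients of $H$
(see e.g.\ \cite{CGKW}). Base points do not affect it, but linear algebra of
this size takes about $D^{n\omega}$ operations. The second writes $H$ as the
determinant of a matrix or of a complex built from syzygies. It goes back to
the moving surfaces of Sederberg and Chen \cite{SC}, and was made systematic
through approximation complexes by Bus\'e and Jouanolou \cite{BJ} and by
Bus\'e and Chardin \cite{BC}; see \cite{BD} for a survey. In \cite{BC} the
base points are finite in number and locally defined by $n$ equations, and an
extraneous factor appears unless they are local complete intersections. The
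matrices have size of order $d^{n-1}$, so expanding the determinant line by
line takes about $D^{n-1}d^{(n-1)\omega}$ operations. The third family
computes the points of $\Sc$ on a line and lifts them by Newton iteration
\cite{GLS,Sch,HJS}. For a birational map the lifting takes about $LD^n$
operations, where $L$, of order $d^{n-1}$, is the cost of evaluating $\phi$.
All these costs exceed the size of $H$ by a power of $d$. We know of no
earlier algorithm that is quasi-linear in this size, even for surfaces without
base points.

In this paper we give such an algorithm.

\begin{main}
Fix $n\geq 2$ and set $\delta:=\max(d,D)$. If $n=3$, assume that $\phi$ is
birational onto $\Sc$. Then, whatever the base locus of $\phi$, the implicit
equation $H$ can be computed by a probabilistic algorithm with
$\Ot(\delta^n)$ field operations. The degree $D$ need not be known in advance.
\end{main}

The exponent is optimal when $d\leq D$, since the cost is then $\Ot(D^n)$. For
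$n\geq 3$ the finer bound of Theorem \ref{TH} is also optimal when
$d\geq D^2$. We do not reach optimality in the range $D<d<D^2$, nor for
surface parameterizations that are not birational, where we obtain
$\Ot(\delta^3+D^{\omega+1})$.

The method expands one coordinate of $\Sc$ as a power series $\psi$ in the
others, and then recovers the minimal polynomial of $\psi$. Recovering a
polynomial from an approximate root is a classical idea in factorization
\cite{Kal}. The expansion can be done quickly thanks to the composition
algorithm of Kinoshita and Li \cite{KL}, so the difficulty lies in the
recovery. It is a linear system with about $D^n$ unknowns. Even applying its
matrix to a vector is a bivariate modular composition, for which the published
algebraic algorithms are not quasi-linear \cite{NSSV}. Neiger, Rosenkilde and
Solomatov \cite{NRS} showed that such compositions become quasi-linear after a
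costly precomputation (see also \cite{HL}). We make two additions. First, we
do the precomputation on a single linear section of $\Sc$ and lift its result
in the transverse directions in quasi-linear time (Lemma \ref{eval}). Second,
we invert the composition map in quasi-linear time by a duality at the points
at infinity of a plane section (Lemma \ref{inverse}).

Sections 2 and 3 describe the algorithms for curves and for surfaces. Section
4 treats hypersurfaces of any dimension, and contains the proofs on which the
two earlier sections depend.

\medskip

Throughout, $\KK$ is a field of characteristic zero, polynomials are stored
densely, and costs count operations in $\KK$. As in \cite{GLS}, a
\emph{probabilistic} algorithm chooses some constants at random, and is
correct when they avoid a proper algebraic subset that depends on the input.
Such choices are called \emph{general}. We use the standard fast algorithms
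for polynomials \cite{GG} without comment. In particular, a linear change of
variables is a bounded sequence of scalings and Taylor shifts, so it has
quasi-linear cost.

\section{Fast implicitization of rational curves}

\subsection{The method}\label{method}

We describe the method for any $n$, since it also serves for surfaces. Assume
that $\phi$ is birational onto $\Sc$, and take general coordinates in the
source and in the target. Set
$$z_i:=f_i/f_0\quad(1\leq i\leq n-1),\qquad y:=f_n/f_0,$$
and normalize the affine equation $H(y,z)$ to be monic of degree $D$ in $y$.

The line $z=0$ meets $\Sc$ transversally in $D$ points, and these lie in an
open subset over which $\phi$ is an isomorphism. Their preimages form a
reduced scheme of length $D$, which we call the \emph{fiber}. We represent it
by its algebra $F=\KK[x]/(q)$, together with the source coordinates as
elements of $F$. The functions $z_i$ are local coordinates at every point of
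the fiber. Hence $y$ is a series $\psi\in F[[z]]$, and $H(\psi,z)=0$.

If $q$ splits over $\KK$, then $H$ is a product of $D$ factors $y-\psi_i(z)$,
which is easy to expand. In general $q$ does not split. We then treat
$H(\psi,z)=0$ as a linear system for $H-y^D$ over $\KK[z]/(z)^{D+1}$.
Proposition \ref{fiber} shows that, once the fiber is known, the whole
computation costs $\Ot(D\delta^{n-1})$.

\begin{theorem}\label{curve}
A rational plane curve parameterized by forms of degree $d$ can be
implicitized with $\Ot(d^2)$ operations.
\end{theorem}

\begin{proof}
Divide the $f_i$ by their gcd. We reduce to the birational case in the usual
way \cite{Sed}. For a general point $a\in\PP^1$, let $g_a$ be the gcd of the
forms $f_0(a)f_i-f_i(a)f_0$. By L\"uroth's theorem $f_i=\tilde f_i(g_a,g_b)$
for general $a$ and $b$, where the $\tilde f_i$ parameterize $\Sc$
birationally. They are found by interpolation from $D+1$ values. For a
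birational map without common factor, in general coordinates, the fiber is
defined by $f_1$. We conclude by Proposition \ref{fiber}.
\end{proof}

\subsection{The algorithm}\label{algo}

\noindent{\sc Algorithm} (implicitization from a fiber).

\noindent{\bf Input:} A birational parameterization in general coordinates,
and its fiber.

\noindent{\bf Output:} The implicit equation $H$.

\begin{enumerate}
\item Choose a general element $x$ of $F$ and rewrite $F$ as $\KK[x]/(q)$.
\item Expand $z$ and $y$ at the fiber, and deduce $\psi$ modulo $(z)^{D+1}$
(Lemma \ref{series}).
\item Build a fast program for the map $h\mapsto h(\psi)$ (Lemma \ref{eval}).
\item Solve $h(\psi)=-\psi^D$ with $\deg_yh<D$ (Lemma \ref{lift}), and return
$y^D+h$.
\end{enumerate}

\subsection{An example}

Take $z=t^2-2$ and $y=t$ over $\mathbb{Q}$. The fiber has algebra
$\mathbb{Q}[x]/(x^2-2)$, with $t=x$, and
$\psi\equiv x(1+z/4-z^2/32)$ modulo $z^3$. Then $\psi^2\equiv 2+z$, so step 4
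gives $h=-2-z$ and $H=y^2-z-2$. No root of $x^2-2$ is needed.

\section{Fast implicitization of rational surfaces}

\subsection{The method}

For a surface the fiber is contained in the intersection of two plane curves,
which also contains the base points. This is the only place where the base
points enter the computation. We never need their local structure, because it
is enough to remove some roots from a resultant.

\begin{theorem}\label{surface}
Let $\phi:\PP^2\dashrightarrow\PP^3$ parameterize a surface, with any base
locus. Its implicit equation can be computed with $\Ot(\delta^3)$ operations
if $\phi$ is birational onto its image, and with
$\Ot(\delta^3+D^{\omega+1})$ operations in all cases.
\end{theorem}

\begin{proof}
The second assertion is a case of Theorem \ref{TH}. For the first, by
Proposition \ref{fiber} it suffices to compute the fiber with $\Ot(d^3)$
operations.

In general coordinates the gcd of the $f_i$ is that of $f_0$ and $f_1$. After
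dividing by it, the base locus is finite. Let $(t,v)$ be the affine
coordinates of the source. As they are general, the $f_i$ have constant
leading coefficient in $v$. Moreover the finite set
$V(f_1,f_2)\cup V(f_0,f_1)$ lies in the affine plane, and $t$ is injective on
it.

The set $V(f_1,f_2)$ consists of the fiber and the base points, and $f_0$
vanishes at no point of the fiber. Remove from $\Res_v(f_1,f_2)$, with their
multiplicities, all the roots that it shares with $\Res_v(f_0,f_1)$. What
remains is the squarefree polynomial $q(t)$ whose roots are the values of $t$
on the fiber.

The curves $f_1=0$ and $f_2=0$ meet transversally at the fiber. So at each
root of $q$ the polynomials $f_1$ and $f_2$ have a gcd of degree one in $v$.
If $s_1(t)v+s_0(t)$ is their subresultant of degree one, then $s_1$ is
invertible modulo $q$, and $v=-s_0/s_1$ on the fiber. The gcd, the resultants
and the subresultant cost $\Ot(d^3)$ \cite{GG,Rei}. The remaining univariate
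operations cost $\Ot(d^2)$.
\end{proof}

\subsection{The algorithm}

\noindent{\sc Algorithm} (implicitization of a surface).

\noindent{\bf Input:} Four ternary forms of degree $d$ that parameterize a
surface birationally.

\noindent{\bf Output:} The implicit equation $H$.

\begin{enumerate}
\item Pass to general coordinates, and divide the $f_i$ by $\gcd(f_0,f_1)$.
\item Compute $R:=\Res_v(f_1,f_2)$, $R':=\Res_v(f_0,f_1)$ and the
subresultant $s_1v+s_0$.
\item Set $q:=R/\gcd(R,\,R'^{\,d^2}\bmod R)$ and $v:=-s_0/s_1\bmod q$.
\item Apply the algorithm of Section \ref{algo}, and return to the original
coordinates.
\end{enumerate}

\subsection{Examples}

For a birational parameterization without base points we have $D=d^2$, and $H$
has about $d^6/6$ coefficients. The three methods recalled in the introduction
cost about $d^{6\omega}$, $d^{4+2\omega}$ and $d^8$ operations. Theorem
\ref{surface} gives $\Ot(d^6)$.

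Now take four general cubics that are singular at a given point, as in
\cite[Section 3.3.4]{BC}. The determinant of the approximation complex is the
product of the quintic $H$ and a linear form. In the algorithm above the base
point gives a root of multiplicity $4$ of $R$, which has degree $9$. Step 3
removes this root and leaves $\deg q=5$.

\section{Fast implicitization of rational hypersurfaces}

In higher dimension we avoid computing a fiber, and use instead the expansion
of $\phi$ at a single point. We first prove three lemmas common to both
approaches.

A \emph{linear program} over a commutative ring $B$ computes a map
$B^a\to B^b$ by additions and by multiplications by constants of $B$. Its
\emph{length} is the number of these operations plus $a+b$. We use the
following known results.

\begin{enumerate}
\item[(A)] Over any commutative ring, polynomials of degree at most $N$ can be
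multiplied, or divided by a monic polynomial, with $\Ot(N)$ ring operations
\cite{CK,GG}. If one factor or the divisor is fixed, this gives a linear
program of length $\Ot(N)$, whose constants are computed within the same
bound. Kronecker substitution extends this to a bounded number of variables.
\item[(B)] A linear program of length $T$ can be turned into one of length
$O(T)$ for the transposed map (see \cite{BLS}).
\item[(C)] Over any commutative ring $B$, if $g,h\in B[t]$ have degree less
than $N$, then $g(h)\bmod t^N$ can be computed with $\Ot(N)$ ring operations
\cite{KL}. By Newton iteration \cite{BK}, the same holds for the compositional
inverse of $h$, when $h(0)=0$ and $h'(0)$ has a known inverse.
\item[(D)] Consider a linear system of size $O(N)$ over $\KK$ whose matrix, or
its transpose, consists of $\alpha$ Toeplitz blocks side by side. Its
displacement rank is $O(\alpha)$. A randomized algorithm returns a random
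solution, or finds that there is none, with $\Ot(\alpha^{\omega-1}N)$
operations \cite{BJS}.
\end{enumerate}

Below, $z=(z_1,\ldots,z_r)$ with $r\geq1$ fixed, and
$R_k:=\KK[z]/(z)^k$. An operation in $R_k$ costs $\Ot(k^r)$. The first lemma
is a direct consequence of (C).

\begin{lemma}\label{series}
Let $B$ be a commutative ring, let $v=(v_1,\ldots,v_r)$, and let
$g,g_1,\ldots,g_r\in B[[v]]$ be given modulo $(v)^k$, with $k\geq2$. Assume
that $g_i(0)=0$, and that the leading principal minors of
$(\partial g_i/\partial v_j)(0)$ are units. Then the series $\psi\in B[[z]]$
with $\psi(g_1,\ldots,g_r)=g$ can be computed modulo $(z)^k$ with $\Ot(k^r)$
operations in $B$, of which $O(1)$ are inversions.
\end{lemma}

\begin{proof}
We exchange the variable $v_1$ for $z_1=g_1$. Put $v':=(v_2,\ldots,v_r)$ and
$B':=B[v']/(v')^k$. Over $B'$, write $g_1=c+h(v_1)$ with $c\in(v')$ and
$h(0)=0$. Then $h'(0)$ is a unit and $v_1=h^{-1}(z_1-c)$. Compose each of the
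other series with $h^{-1}$ to order $k$, and then with $z_1-c$. By (C) this
takes $\Ot(k)$ operations in $B'$. All the discarded terms lie in
$(z_1,v')^k=(v)^k$.

In the new variables, the Jacobian matrix of $g_2,\ldots,g_r$ with respect to
$v'$ at the origin is a Schur complement of the old one. So its leading
principal minors are units, and we can exchange $v_2,\ldots,v_r$ in turn.
\end{proof}

The second lemma is the usual divide-and-conquer form of Hensel lifting
(compare \cite{Hoe}). What matters for us is that a one-sided inverse is
enough.

\begin{lemma}\label{lift}
Let $E:R_k^a\to R_k^b$ be a linear map, and let $E_0$ be its value at $z=0$.
Let $J:\KK^b\to\KK^a$ be a left inverse or a right inverse of $E_0$. Assume
that $E$ and $J$ are given by linear programs of length at most $T$. Then, for
any $c$ in the image of $E$, a solution of $Eh=c$ can be computed with
$\Ot(Tk^r)$ operations. If $J$ is a left inverse then $E$ is injective, and if
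$J$ is a right inverse then $E$ is onto.
\end{lemma}

\begin{proof}
The endomorphism $W:=1+J(E-E_0)$ is the identity modulo $(z)$, so it is
invertible. If $JE_0=1$ then $JE=W$. If $E_0J=1$ then $E=E_0W$. In both cases
the last assertion follows, and $h:=W^{-1}Jc$ is a solution.

To compute $h$, embed $R_k$ in
$\KK[u_2,\ldots,u_r,\eps]/(u_2^k,\ldots,u_r^k,\eps^k)$ by
$z_1\mapsto\eps$ and $z_i\mapsto\eps u_i$ for $i\geq2$. Then $W\equiv1$ modulo
$\eps$, and applying $W$ modulo $\eps^j$ costs $\Ot(Tjk^{r-1})$. To solve
$Wh=c'$ modulo $\eps^j$, put $i:=\lceil j/2\rceil$. Find a solution $h_0$
modulo $\eps^i$, solve $Wh_1=(c'-Wh_0)/\eps^i$ modulo $\eps^{j-i}$, and return
$h_0+\eps^ih_1$. The recursion has $O(\log k)$ levels, each of total cost
$\Ot(Tk^r)$.
\end{proof}

We come to the evaluation of polynomials at $\psi$. For $\xi,\eta>0$, let
$\Bc(\xi,\eta)$ be the span over $\KK$ of the monomials $x^iy^j$ with $i<\xi$
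and $j<\eta$. Let $q\in\KK[x]$ be monic of degree $N$, and let $1\leq D\leq N$.
We say that $\psi_0\in\KK[x]/(q)$ is \emph{$D$-generic} if the map
\begin{equation}\label{box}
\Bc(\xi,\eta)\longrightarrow\KK[x]/(q),\qquad h\longmapsto h(x,\psi_0),
\end{equation}
is onto for all integers $\xi,\eta$ with $\eta\leq D$ and $\xi\eta\geq N$. A
\emph{box problem} asks for a preimage of a given element under such a map,
with $N\leq\xi\eta\leq 2N$.

\begin{lemma}\label{eval}
Let $\psi\in R_k[x]/(q)$, and assume that its value $\psi_0$ at $z=0$ is
$D$-generic. By solving $O(\log N)$ box problems over $\KK$, and with
$\Ot(Nk^r)$ further operations, one can construct a linear program over $R_k$
of length $\Ot(N)$ for the map
$$R_k\otimes\Bc(2N/D,D)\longrightarrow R_k[x]/(q),\qquad h\longmapsto h(x,\psi).$$
\end{lemma}

\begin{proof}
For an integer $\eta\geq2$, put $\eta':=\lfloor2\eta/3\rfloor$ and
$\eta'':=2\eta'-\eta+1$. Then
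$$\eta/2\leq\eta'\leq2\eta/3,\qquad \eta/6\leq\eta''\leq\eta'.$$
We use the reshaping step of \cite{NRS}. Suppose that $g\equiv y^{\eta'}$
modulo some ideal, with $\deg_yg<\eta''$. A polynomial $h$ with
$\deg_yh<\eta$ can be written $h_0+y^{\eta'}h_1$ with $\deg_yh_0<\eta'$. It is
then congruent to $h_0+gh_1$. This polynomial has degree less than $\eta'$ in
$y$, and its degree in $x$ exceeds that of $h$ by at most $\deg_xg$. The same
holds with $x$ and $y$ exchanged.

\smallskip
\emph{Step 1. For each integer $1\leq\eta\leq D$ we construct a right inverse
$J_\eta$ of the map $\Bc(24N/\eta,\eta)\to\KK[x]/(q)$, given by a linear
program of length $\Ot(N)$.}

If $\eta<12$, take the representative in $\KK[x]$ of degree less than $N$.
Otherwise put $\xi_0:=N$ and $\xi_{l+1}:=\xi_l'$, and let $i$ be the last index
with $\xi_i\geq12N/\eta$. Then $\xi_i<24N/\eta$. For $l<i$ we have
$N/\xi_l''\leq6N/\xi_l\leq\eta/3$, so that $\lceil N/\xi_l''\rceil\leq D$. A
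box problem therefore gives
$$p_l\in\Bc\bigl(\xi_l'',\lceil N/\xi_l''\rceil\bigr)
\quad\text{with}\quad p_l\equiv x^{\xi_{l+1}}\bmod(q,\,y-\psi_0).$$
The $p_l$ do not depend on $\eta$, so there are $O(\log N)$ of them in all.

Start from a polynomial in $x$ of degree less than $N$, and reshape it with
$p_0,\ldots,p_{i-1}$. After $j$ steps its degree in $x$ is less than $\xi_j$.
Its degree in $y$ is at most $\sum_{l<j}6N/\xi_l$, which is less than
$12N/\xi_j$. So every product has size $O(N)$, and the result lies in
$\Bc(24N/\eta,\eta)$. This defines $J_\eta$.

\smallskip
\emph{Step 2. Reshaping in $y$ over $R_k$.} Put $\eta_0:=D$ and
$\eta_{l+1}:=\eta_l'$, until $\eta_s=1$. For $l=s-1,\ldots,0$ we shall
construct
$$g_l\in R_k\otimes\Bc(24N/\eta_l'',\eta_l'')
\quad\text{with}\quad g_l(x,\psi)=\psi^{\eta_{l+1}}.$$
Note that $\deg_xg_l<144N/\eta_l$.

Suppose that $g_i,\ldots,g_{s-1}$ are known, and take
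$h\in R_k\otimes\Bc(144N/\eta_i,\eta_i)$. Reshape $h$ with
$g_i,\ldots,g_{s-1}$. When the degree in $y$ has been brought below $\eta_j$,
the degree in $x$ is less than
$$\frac{144N}{\eta_i}+\sum_{i\leq l<j}\frac{144N}{\eta_l}
\leq\frac{432N}{\eta_j}.$$
So every product has size $O(N)$. We end with a polynomial in $x$ of degree
$O(N)$, and its remainder modulo $q$ is $h(x,\psi)$. By (A), evaluation on
$R_k\otimes\Bc(144N/\eta_i,\eta_i)$ has a linear program of length $\Ot(N)$.
For $i=0$ this proves the lemma.

If $i>0$, then $\eta_i/6\leq\eta_{i-1}''\leq\eta_i$. Hence this program applies
to the module in which we look for $g_{i-1}$. On that module its value at $z=0$
has the right inverse $J_{\eta''_{i-1}}$. We compute $\psi^{\eta_i}$ by
repeated squaring, and Lemma \ref{lift} gives $g_{i-1}$ with $\Ot(Nk^r)$
operations. There are $s=O(\log D)$ such stages.
\end{proof}

We can now justify the algorithm of Section \ref{algo}.

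\begin{proposition}\label{fiber}
Let $\phi$ be birational onto $\Sc$, in general coordinates. Given its fiber,
$H$ can be computed with $\Ot(D\delta^{n-1})$ operations.
\end{proposition}

\begin{proof}
We keep the notation of Section \ref{method}, so that $r=n-1$. The restriction
$\psi_0\in F$ of $y$ separates the $D$ points of the fiber, so it generates
$F$. Let $P$ be its minimal polynomial. For $h\in\KK[y]$ we have
\begin{equation}\label{trace}
\sum_{j\geq0}\Tr\bigl(h(\psi_0)\psi_0^j\bigr)\,y^{-j-1}
=\frac{hP'\bmod P}{P},
\end{equation}
since both sides equal $\sum_{P(a)=0}h(a)/(y-a)$. The same formula holds for
any generator of $F$. Together with Newton's identities, it allows a change of
generator in $\Ot(D^2)$ operations, as in \cite{Sho}.

Take as generator a general element $x$ of $F$. Then $\psi_0$ is $D$-generic,
with $N=D$. Indeed, this amounts to finitely many surjectivity conditions, each
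of which is open in $x$. The condition for $(\xi,\eta)$ holds for
$x=\psi_0^\eta$, since the image then contains $1,\psi_0,\ldots,\psi_0^{D-1}$.

A box problem is an equation
$\sum_{j<\eta}h_j(x)(\psi_0^j\bmod q)+h_\eta(x)q=c$, which has $\eta+1$
Toeplitz blocks. If we use $\psi_0$ as generator instead, it has $\xi+1$
blocks. Since $\min(\xi,\eta)\leq\sqrt{2D}$, it costs $\Ot(D^2)$ by (D).

Expand the $f_i$ at the fiber by Taylor shifts over $F$, divide by $f_0$, and
apply Lemma \ref{series} with $B=F$ and $k=D+1$. The minors are units because
the source coordinates are general. This gives $\psi$ modulo $(z)^{D+1}$ with
$\Ot(D\delta^{n-1})$ operations. Lemma \ref{eval} then provides a linear
program of length $\Ot(D)$ for the map $E:h\mapsto h(\psi)$ on polynomials of
degree less than $D$ in $R_{D+1}[y]$.

The inverse of $E_0$ also has a linear program of length $\Ot(D)$. From
$c=h(\psi_0)$, one Hankel product gives the linear form $a\mapsto\Tr(ca)$. By
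(B), the transpose of $E_0$ gives its values on the $\psi_0^j$ for $j<D$. By
\eqref{trace}, a product by $P$ gives $hP'\bmod P$, and we multiply by the
inverse of $P'$ modulo $P$.

Finally, $H-y^D$ has degree at most $D$ in $z$ and satisfies
$E(H-y^D)=-\psi^D$. Lemma \ref{lift} computes it with $\Ot(D^n)$ operations.
\end{proof}

We turn to expansions at a single point. From now on
$$N:=D(3D+1)/2,\qquad q:=x^N.$$
The integer $N$ is the number of monomials $x^iy^j$ with $j<D$ and
$i+j\leq2D-1$. A \emph{staircase} is a finite set of monomials that is closed
under division. We say that $\psi_0\in\KK[[x]]$ is \emph{ordinary} if, for
every staircase $\Mc$ of at most $N$ monomials $x^iy^j$ with $j<D$, the series
$x^i\psi_0^j$ indexed by $\Mc$ form a basis of $\KK[x]/(x^{|\Mc|})$. An
ordinary series is $D$-generic, since a box with at least $N$ monomials
contains a staircase with exactly $N$.

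Reshaping produces a polynomial of small size with a prescribed expansion, but
not the one of least degree. The next lemma produces that one.

\begin{lemma}\label{inverse}
Let $P\in\KK[x,y]$ have total degree $D$ and be monic of degree $D$ in $y$.
Let $\psi_0\in\KK[[x]]$ be an ordinary root of $P$. Let $V$ be the span of the
$x^iy^j$ with $i+j\leq D$ and $j<D$. Given $P$ and $\psi_0\bmod x^N$, one can
construct with $\Ot(D^{\omega+1})$ operations a linear program of length
$\Ot(D^2)$ for a left inverse of
$$V\longrightarrow\KK[x]/(x^N),\qquad h\longmapsto h(x,\psi_0).$$
\end{lemma}

\begin{proof}
Since $\psi_0$ is ordinary, there is a unique linear form $\Lambda$ on
$\KK[x]/(x^N)$ such that, for $j<D$ and $i+j\leq2D-1$,
\begin{equation}\label{Lambda}
\Lambda(x^i\psi_0^j)=
\begin{cases}1&\text{if }(i,j)=(D,D-1),\\0&\text{otherwise.}\end{cases}
\end{equation}
We also regard $\Lambda$ as a linear form on $A:=\KK[x,y]/(P)$, through
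$y\mapsto\psi_0$. We shall recover $h\in V$ from the numbers
$\Lambda(x^iy^jh)$.

Put $\eps:=1/x$, $w:=y/x$ and $P^*:=\eps^DP(1/\eps,w/\eps)$. This is a
polynomial in $\eps$ and $w$, monic of degree $D$ in $w$. Let
$$\Oc:=\KK[[\eps]][w]/(P^*),\qquad\text{so that}\qquad
\Oc[1/\eps]=A\otimes_{\KK[x]}\KK((\eps)).$$
Write the elements of $\Oc[1/\eps]$ in the basis $1,w,\ldots,w^{D-1}$ over
$\KK((\eps))$, and let $\tau$ be the coefficient of $w^{D-1}$. Expanding in
$1/w$ gives
\begin{equation}\label{dual}
\frac{b}{P^*}=\sum_{j\geq0}\tau(w^jb)\,w^{-j-1}\qquad(b\in\Oc).
\end{equation}
Hence $b\mapsto(\tau(w^jb))_{j<D}$ is an isomorphism from $\Oc$ to
$\KK[[\eps]]^D$, and its inverse is computed by one product with $P^*$.

For $a\in A$, put
$$\sigma(a):=\sum_{i\geq0}\Lambda(x^ia)\,\eps^{i+1}\in\eps\KK[[\eps]].$$
Let $\lambda$ be the $\KK((\eps))$-linear form on $\Oc[1/\eps]$ with
$\lambda(y^j)=\sigma(y^j)$ for $j<D$. Since $x^i\sigma(y^j)-\sigma(x^iy^j)$ is
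a polynomial in $x$, we have
\begin{equation}\label{frac}
\lambda(a)-\sigma(a)\in\KK[x]\qquad(a\in A).
\end{equation}
By \eqref{Lambda}, for $j<D$ the series
$\eps^{-2D}\lambda(w^j)=\eps^{j-2D}\sigma(y^j)$ lies in $\KK[[\eps]]$. Its
constant term is $1$ if $j=D-1$, and $0$ otherwise. It follows that there is
$\rho\in\Oc$, with $\rho\equiv1$ modulo $\eps$, such that
$\lambda(b)=\eps^{2D}\tau(\rho b)$ for all $b$. Thus $\rho$ is a unit, and it
is determined by
\begin{equation}\label{rho}
\tau(w^j\rho)=\sum_{i\geq0}\Lambda(x^iy^j)\,\eps^{i+j+1-2D}\qquad(j<D).
\end{equation}

Now let $h\in V$ and $j<D$. The polynomial $y^jh$ has degree at most $2D-1$, so
it lies in $\eps^{1-2D}\Oc$. Hence $\lambda(y^jh)\in\eps\KK[[\eps]]$, and
\eqref{frac} forces $\lambda(y^jh)=\sigma(y^jh)$. With $h^*:=\eps^Dh\in\Oc$,
this reads
\begin{equation}\label{key}
\tau(w^j\rho h^*)=\sum_{i\geq0}\Lambda(x^iy^jh)\,\eps^{i+j+1-D}\qquad(j<D).
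\end{equation}
The element $h^*$ has degree at most $D$ in $\eps$ and less than $D$ in $w$.
So it is enough to find it modulo $\eps^{D+1}$. To that order, \eqref{rho} and
\eqref{key} only involve exponents $i<3D$.

It remains to count operations. The system \eqref{Lambda} is the transpose of a
system with $D$ Toeplitz blocks, and each box problem has at most $D$ blocks.
By (D) they cost $\Ot(D^{\omega+1})$. Since $3D\leq2N/D$, Lemma \ref{eval}
with $k=1$ gives a linear program of length $\Ot(D^2)$ for evaluation on
$\Bc(3D,D)$. Its transpose, applied to $\Lambda$, gives the right-hand side of
\eqref{rho}. We deduce $\rho$ by \eqref{dual}, and then $\rho^{-1}$ modulo
$\eps^{D+1}$ by Newton iteration.

The left inverse is the following program. From $c=h(x,\psi_0)$, one product
gives the linear form $a\mapsto\Lambda(ca)$. The transposed evaluation gives
the numbers $\Lambda(x^iy^jh)$. By \eqref{key} and \eqref{dual}, one product
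gives $\rho h^*$. A product by $\rho^{-1}$ in $\Oc/(\eps^{D+1})$ gives $h^*$.
Each step is linear in $c$ and has length $\Ot(D^2)$.
\end{proof}

\begin{example}
Let $P=y^2+y-x$ and $\psi_0=x-x^2+\cdots$. Then $N=7$ and
$\KK[x]/(x^7)=\KK[y]/(y^7)$. The form $\Lambda$ takes the values $1$ on $y^5$
and $-3$ on $y^6$, and it vanishes on the lower powers of $y$. We have
$P^*=w^2+\eps w-\eps$, and \eqref{rho} gives
$$\rho\equiv1-6\eps-25\eps^2-14(\eps+\eps^2)w\pmod{\eps^3}.$$
For $h=xy$, the right-hand sides of \eqref{key} are $1-6\eps-11\eps^2$ and
$-\eps-8\eps^2$. These are $\tau(w\rho)$ and $\tau(w^2\rho)$, so we recover
$h^*=w$.
\end{example}

Lemmas \ref{lift}, \ref{eval} and \ref{inverse} combine into a statement about
algebraic series, in which no parameterization appears.

\begin{theorem}\label{algebraic}
Let $H\in\KK[x,y,z_1,\ldots,z_r]$ have total degree $D$ and be monic of degree
$D$ in $y$. Let $\psi\in\KK[[x,z]]$ be a root of $H$ such that
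$\psi_0:=\psi(x,0)$ is ordinary. Given $D$ and $\psi$ modulo
$(x^N)+(z)^{D+1}$, one can compute $H$ with $\Ot(D^{r+2}+D^{\omega+1})$
operations.
\end{theorem}

\begin{proof}
Let $E:R_{D+1}\otimes V\to R_{D+1}[x]/(x^N)$ be evaluation at $\psi$. Its value
$E_0$ at $z=0$ is injective, because $\psi_0$ is ordinary. Thus $P:=H(x,y,0)$
is determined by the system $E_0(P-y^D)=-\psi_0^D$, which we solve by (D).

Lemma \ref{inverse} now gives a linear program of length $\Ot(D^2)$ for a left
inverse of $E_0$. Lemma \ref{eval} gives one of the same length for $E$, at a
cost of $\Ot(D^{\omega+1}+D^{r+2})$. Since $H-y^D$ has degree at most $D$ in
$z$ and satisfies $E(H-y^D)=-\psi^D$, Lemma \ref{lift} computes it with
$\Ot(D^{r+2})$ operations.
\end{proof}

Here is our result for hypersurfaces.

\begin{theorem}\label{TH}
Fix $n\geq3$, and let $\phi:\PP^{n-1}\dashrightarrow\PP^n$ be any rational map
whose closed image is a hypersurface. There is a probabilistic algorithm that
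computes $D$ and $H$ with the following costs.
\begin{itemize}
\item If the $f_i$ are given by their coefficients, it uses
$$\Ot\bigl(d^{n-1}+D^2\delta^{n-2}+D^{\omega+1}\bigr)$$
operations. For $n\geq4$ this is $\Ot(\delta^n)$.
\item If the $f_i$ are given by a straight-line program of length $L$, it uses
$\Ot(LD^n+D^{\omega+1})$ operations, whatever their degree.
\end{itemize}
\end{theorem}

Note that $D^{\omega+1}\leq D^4$, so fast matrix multiplication is not needed
for $n\geq4$. Also, if $d\geq D^2$, the first bound is $\Ot(d^{n-1})$, which is
the size of the input.

\begin{proof}
\emph{Choice of coordinates.} Take general coordinates in the target, and put
$$x:=f_1/f_0,\qquad y:=f_2/f_0,\qquad z:=(f_3,\ldots,f_n)/f_0,$$
so that $r=n-2$. Then $H$ can be taken monic of degree $D$ in $y$. The
hypersurface $\Sc$ is geometrically integral, and by Bertini's theorem so is a
general plane section of it. Hence the generic fiber of $z$ on $\Sc$ is
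geometrically integral, and $\KK(z)$ is algebraically closed in $\KK(\Sc)$. As
the characteristic is zero, $\KK(z)$ is therefore the field of constants of the
derivation $\partial/\partial x$ of $\KK(\Sc)$.

The monomials $x^iy^j$ with $j<D$ are linearly independent over $\KK(z)$. So
the Wronskian of any finite set of them is a nonzero element of $\KK(\Sc)$.
Choose a general point $o$ of the source. Then $f_0(o)\neq0$, and $(x,z)$ is
\'etale at $o$. Moreover, the Wronskians of the finitely many staircases in the
definition of an ordinary series are defined and nonzero at $o$.

Translate the target so that $\phi(o)$ is the origin. This does not change the
span of a staircase. Near $o$ we now have $y=\psi(x,z)$, where
$\psi\in\KK[[x,z]]$ is a root of $H$. Up to a nonzero factor, the Wronskian of
a staircase $\Mc$ at $o$ is the determinant of the $x^i\psi_0^j$ modulo
$x^{|\Mc|}$. Hence $\psi_0=\psi(x,0)$ is ordinary. Finally, take general affine
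coordinates $(t,v_1,\ldots,v_r)$ centered at $o$, so that the leading principal
minors of $\partial z/\partial v$ do not vanish at $o$.

These changes of coordinates cost $\Ot(d^{n-1})$ on a dense input, and they add
$O(1)$ to the length of a program. Undoing them on the output costs $\Ot(D^n)$.

\smallskip
\emph{Expansion of $\psi$.} Let $M\geq k\geq2$. We compute $\psi$ modulo
$(x^M)+(z)^k$. For a dense input, put $B:=\KK[t]/(t^{M+k})$, and regard the
$f_i$ as polynomials in $v$ with $O(d^r)$ coefficients in $B$. We proceed in
four steps.
\begin{enumerate}
\item Find $\gamma\in(tB)^r$ with $z(t,\gamma)=0$ by Newton iteration. Each of
the $O(\log M)$ iterations takes $O(d^r)$ operations in $B$.
\item Compute the $f_i(t,\gamma+v)$ by Taylor shifts, truncate them modulo
$(v)^k$, and divide by $f_0$. This takes $\Ot(d^r+k^r)$ operations in $B$.
\item By Lemma \ref{series}, express $x$ and $y$ as series $X(t,z)$ and
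$Y(t,z)$ modulo $(t^{M+k})+(z)^k$. This takes $\Ot(k^r)$ operations in $B$.
\item Over $R_k$, write $X=c+h(t)$ with $c\in(z)$ and $h(0)=0$. Since $(x,z)$
is \'etale at $o$, the element $h'(0)$ is a unit. Compute
$\psi=Y(h^{-1}(x-c),z)$ by (C), with $\Ot(M)$ operations in $R_k$. The
precision is sufficient, because $(x-c)^{M+k}\in(x^M)$ over $R_k$.
\end{enumerate}
The total cost is $\Ot(M\max(d,k)^r)$.

For a straight-line program, we invert the map $(t,v)\mapsto(x,z)$ by Newton
iteration in $R_k[x]/(x^M)$, and then evaluate $y$. There are $O(\log M)$
iterations, each with $O(L)$ ring operations, so the cost is $\Ot(LMk^r)$.

\smallskip
\emph{Computation of $D$.} For $e\geq1$, consider the square linear system
$$h(x,\psi_0)\equiv0\bmod x^{(e+1)(e+2)/2},\qquad\deg h\leq e.$$
If $e<D$ its only solution is zero, because $\psi_0$ is ordinary. If $e\geq D$
it has the nonzero solution $H(x,y,0)$. By (D) we can decide which case holds
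with $\Ot(e^{\omega+1})$ operations. We find $D$ by doubling $e$ and then
bisecting. This takes $O(\log D)$ tests with $e\leq2D$, and each test needs an
expansion with $k=2$ and $M=O(D^2)$.

\smallskip
\emph{Conclusion.} Expand $\psi$ with $M=N$ and $k=D+1$. This costs
$\Ot(D^2\delta^{n-2})$ for a dense input, and $\Ot(LD^n)$ for a program.
Theorem \ref{algebraic} then gives $H$ with $\Ot(D^n+D^{\omega+1})$ further
operations.
\end{proof}

Theorems \ref{curve}, \ref{surface} and \ref{TH} together prove the main
theorem.

\end{document}
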